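\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Computable categoricity of $L^p$ spaces with arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $L^p[0,1]$ is computably categorical for every real $0<p<\infty$ for which it is computably presentable, whether or not $p$ is computable. One algorithm, given no information about $p$, produces the isometries for all $p\geq1$ other than $2$, and this exception is necessary. We also show that, for $p\geq 1$, the space is computably categorical as a metric space exactly when $p=2$, or $p>1$ and the scalars are real. Finally, for computable $p,q\geq1$, we show that $L^p(L^q)$ is computably categorical exactly when $p=q$, $q>2$, or $q<\min\{p,2\}$.
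\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1989, Pour-El and Richards showed that a Banach space can carry two notions of computability that no isometry reconciles. This happens for $\ell^1$, but never for a separable Hilbert space \cite{PER}. In current terminology, a \emph{computable presentation} of a Banach space is a linearly dense sequence whose rational linear combinations have uniformly computable norms. The space is \emph{computably categorical} if there is a computable isometric isomorphism between any two of its computable presentations.

Clanin, McNicholl, and Stull proved that $L^p(\Omega)$ is computably categorical whenever $\Omega$ is a nonzero, non-atomic, separable measure space and $p\geq1$ is a computable real \cite[Theorem 1.1]{CMS}. The restriction on $p$ is a real one. Confirming a conjecture of McNicholl \cite{McExp}, Xie and Zhao recently proved that $L^p[0,1]$ is computably presentable for every right-c.e.\ $p\in(1,2)$ \cite{XZ}. When such a $p$ is not computable, the method of \cite{CMS} cannot succeed. It builds a tree of disjointly supported computable vectors, whereas two disjointly supported computable unit vectors $f,g$ would compute $p$ through the equation $\norm{f+g}=2^{1/p}$.

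Our main theorem removes the restriction, covers the range $0<p<1$ as well, and determines how uniform the conclusion is. A \emph{name} of a presentation is an enumeration of rational bounds for its norms; see Section \ref{sec:background}. Scalars may be real or complex.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a nonzero, non-atomic, separable measure space.
\begin{enumerate}
\item For every real $0<p<\infty$, names of any two presentations of $L^p(\Omega)$ compute an isometric isomorphism between them. In particular, $L^p(\Omega)$ is computably categorical whenever it is computably presentable.
\item For each rational $r\in(0,1]$, a single Turing machine does this for all $p\in[r,\infty)\setminus\{2\}$, with the two names as its only input.
\item No single machine does this both for $p=2$ and for a sequence of exponents $p_k\neq2$ that converges to $2$.
\end{enumerate}
\end{theorem}

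Part (2) holds even though the exponent cannot be computed uniformly from a name, even within given bounds \cite{McExp}. Together with earlier work, part (1) completes the classification of the computably categorical Lebesgue spaces, a goal set in \cite{CMS}.

\begin{corollary}\label{cor:class}
Let $1\leq p<\infty$, and let $\B$ be a computably presentable $L^p$ space. Then $\B$ is computably categorical if and only if $p=2$, or $\B$ is finite-dimensional, or $\B$ is isometrically isomorphic to $L^p[0,1]$.
\end{corollary}

A second hypothesis is built into the notion of presentation, namely that the vector operations are given. By the Mazur--Ulam theorem the metric determines the real affine structure, so it is natural to ask whether the metric alone suffices, as it does for Hilbert spaces \cite{Mel}. The answer depends on the scalars.

\begin{theorem}\label{thm:metric}
Let $1\leq p<\infty$ and $\F\in\{\R,\C\}$, and suppose the metric space $L^p([0,1];\F)$ is computably presentable. It is computably categorical as a metric space if and only if $p=2$, or $\F=\R$ and $p>1$. In all other cases it has two computable metric presentations such that every surjective isometry between them computes $\emptyset'$.
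\end{theorem}

The theorem of \cite{CMS} is also the diagonal case $p=q$ of a classification in two parameters. Write $L^p(L^q)$ for $L^p([0,1];L^q[0,1])$.

\begin{theorem}\label{thm:mixed}
Let $p,q\geq1$ be computable reals. Then $L^p(L^q)$ is computably categorical if and only if $p=q$, or $q>2$, or $q<\min\{p,2\}$. In all other cases it has two computable presentations such that every isometric isomorphism between them computes $\emptyset'$.
\end{theorem}

The closest earlier result is the effective stability theorem of Xie and Zhao \cite{XZ}, an effective form of the Fra\"iss\'e property of $L^p$ found by Ferenczi, Lopez-Abad, Mbombo, and Todorcevic \cite{FLMT}. It supplies a computable modulus that is uniform on each compact interval of exponents inside $(1,2)$, and it is used in \cite{XZ} to construct presentations. For a fixed $p\in(1,2)$, Theorem \ref{thm:main}(1) can also be derived from that modulus by a back-and-forth argument. Our Lemmas \ref{lm:transport} and \ref{lm:test} follow the scheme of \cite{XZ}: measures on projective space, couplings, and computable compactness.

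Two further ideas give the full range of exponents. First, we test only copies of $\ell^p_n$, but against all candidate exponents at once. This takes us past the even integers, where the Fra\"iss\'e property fails. Second, we treat large exponents by a direct argument, since compactness is not available there. The negative results come from isometric self-embeddings that are close to the identity and yet destroy a recognizable feature of a tuple.

Section \ref{sec:background} fixes notation and records the results we quote. Section \ref{sec:overview} states a criterion for categoricity and a criterion for its failure. The analysis needed to apply them is in Section \ref{sec:classical}. Section \ref{sec:computable} proves the criteria and Theorems \ref{thm:main} and \ref{thm:mixed}. Section \ref{sec:metric} proves Theorem \ref{thm:metric}, and Section \ref{sec:conclusion} lists what remains open.

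\section{Background and preliminaries}\label{sec:background}

\subsection{Classical world}

The scalar field $\F$ is $\R$ or $\C$, and the \emph{rational scalars} are those in $\F\cap\Q(i)$. We write $L^p$ for $L^p([0,1];\F)$. For a Banach space $Y$, $L^p(Y)$ is the Bochner space over $[0,1]$, and $N(f)(s)=\norm{f(s)}_Y$ for $f\in L^p(Y)$. Elements of $L^p(L^q)$ are also viewed as functions on the unit square. Two scalar functions are \emph{disjoint} if their product vanishes almost everywhere.

Throughout, $r\in(0,1]$ is a rational with $r\leq p$, so that $\norm{\cdot}^r$ is subadditive. We take $r=1$ except in connection with Theorem \ref{thm:main}.

For $a\in\F^n$, $|a|$ is the Euclidean norm. For an $n$-tuple $\bar x$ of vectors, put $\norm{\bar x}=\max_j\norm{x_j}$ and $a\cdot\bar x=\sum_ja_jx_j$. Tuples $\bar x,\bar y$, possibly in different spaces, are \emph{equivalent} if $\norm{a\cdot\bar x}=\norm{a\cdot\bar y}$ for all $a$. For tuples in the same space $\B$, let
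\[
\rho(\bar x,\bar y)=\inf_U\norm{U\bar x-\bar y},
\]
where $U$ ranges over the surjective linear isometries of $\B$. Then $\rho^r$ is a pseudometric, and tuples with $\rho(\bar x,\bar y)=0$ are equivalent.

A \emph{block} of $L^p$ is the tuple of normalized indicators of all dyadic intervals of length $2^{-l}$, for some $l\geq2$. Blocks of $L^p(L^q)$ are defined in the same way from dyadic squares. In both spaces, every tuple is a limit of tuples $A\bar e$, where $\bar e$ is a block and $A$ is a rational matrix.

We use Clarkson's inequalities \cite{Clarkson}, Lyapunov's convexity theorem, the Mazur--Ulam theorem, and the following facts.
\begin{itemize}
\item If $\Omega$ is nonzero, non-atomic, and separable, then $L^p(\Omega)$ is isometrically isomorphic to $L^p$. See \cite{CM}; the proof is the same for $p<1$.
\item If $p\neq2$, then linear isometries of $L^p$ preserve disjointness \cite{Lamperti}.
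\item If $1\leq p<q\leq2$, or if $q=2$, then $L^q$ embeds linearly and isometrically into $L^p$, over either field, by means of stable or Gaussian integrals \cite{BDK,ST}.
\end{itemize}

\subsection{Computable world}

A \emph{presentation} $\B^\#$ of $\B$ is a linearly dense sequence of \emph{distinguished vectors}. Its \emph{rational vectors} are their linear combinations with rational scalars. A \emph{name} of $\B^\#$ is an enumeration of all triples $(v,\alpha,\beta)$ such that $v$ is a code of a rational vector, $\alpha,\beta\in\Q$, and $\alpha<\norm v<\beta$. The presentation is \emph{computable} if it has a computable name. An oracle \emph{computes} a linear isometry $T$ of $\B^\#$ onto $\B^+$ if, given $n$ and $k$, it computes a rational vector of $\B^+$ within $2^{-k}$ of the image of the $n$-th distinguished vector. We say that $T$ \emph{computes $\emptyset'$} if every such oracle does. For computable exponents, the dyadic indicators give computable \emph{standard} presentations of $L^p$ and $L^p(L^q)$.

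A \emph{metric presentation} is a dense sequence of \emph{special points}. It is computable if their distances are uniformly computable. Computability of isometries and computable categoricity are defined as before. The rational vectors of a presentation form a metric presentation.

We use these standard facts about computably compact spaces \cite{DM}. The minimum of a computable real function on such a space is computable, uniformly and relative to any oracle. The class of these spaces is uniformly closed under finite products. It is also uniformly closed under passing from $Q$ to the space $\mathcal P(Q)$ of Borel probability measures with the Wasserstein metric
\[
d(\nu,\nu')=\min\Big\{\int d(x,y)\,d\pi(x,y):\pi\text{ is a coupling of }\nu\text{ and }\nu'\Big\}.
\]
The integral of a computable function is computable in the measure.

\subsection{Prior work on Lebesgue spaces}

We quote the following results, in which $1\leq p<\infty$.

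\begin{theorem}\label{thm:prior}\
\begin{enumerate}
\item If $p\in(1,2)$ is right-c.e., then $L^p([0,1];\F)$ is computably presentable \cite{XZ}.
\item If an $L^p$ space of dimension at least two is computably presentable, and either $p\geq2$ or its measure space has an atom, then $p$ is computable \cite{McExp,XZ}.
\item If $p\neq2$ is computable, then $\ell^p_n$ is computably categorical and $\ell^p$ is not \cite{McCopies}. Neither are $\ell^p_n\oplus_pL^p$, for $n\geq1$, and $\ell^p\oplus_pL^p$ \cite{BM}.
\end{enumerate}
\end{theorem}

For $p\neq2$, every nonzero separable $L^p$ space is isometrically isomorphic to $L^p$ or to one of the spaces in (3) \cite{CM}. So Corollary \ref{cor:class} follows from Theorem \ref{thm:main}, Theorem \ref{thm:prior}, and the Hilbert space case.

\section{Overview of the proofs}\label{sec:overview}

Let $\B$ be $L^p$ or $L^p(L^q)$, with presentations $\B^\#$ and $\B^+$. A \emph{certificate} is a triple $(\bar x,\bar y,\epsilon)$, where $\bar x$ and $\bar y$ are tuples of the same length of rational vectors of $\B^\#$ and $\B^+$ respectively, and $\epsilon$ is a positive rational. A set $\mathcal C$ of certificates is \emph{sound} if $\rho(\bar x,\bar y)<\epsilon$ for each of its members. It is \emph{complete} if, for every block $\bar e$, surjective linear isometry $U$, and rational $\epsilon>0$, it contains $(\bar x,\bar y,\epsilon)$ for all rational $\bar x,\bar y$ sufficiently close to $\bar e,U\bar e$.

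\begin{theorem}\label{thm:criterion}
From $r$, names of $\B^\#$ and $\B^+$, and an enumeration of a sound and complete set of certificates, one can uniformly compute an isometric isomorphism of $\B^\#$ onto $\B^+$.
\end{theorem}

This is a back-and-forth criterion in the tradition of \cite{Mel,GKMT}. The negative results use the next notion. It has a linear version, in which \emph{embedding} means a linear isometry of $\B$ into itself, and a metric version, in which it means any isometry of $\B$ into itself.

\begin{definition}\label{def:detector}
Let $\B$ be a Banach space and $\bar e\in\B^k$. A \emph{detector} for $\bar e$ is a continuous function $G:\B^k\times\B\to\R$ that is invariant under all embeddings and satisfies the following for some integer $L\geq1$.
\begin{enumerate}
\item[(D1)] If $\norm{\bar y-\bar e}\leq1/L$, then $G(\bar y,z)\leq L\norm{\bar y-\bar e}$ for all $z$.
\item[(D2)] For every $\eta\in(0,1)$ and finite $X\subseteq\B$ there is an embedding $T$ such that $\norm{Tx-x}\leq L\eta^{1/L}\norm x$ for all $x\in X$, and $\sup_zG(T\bar y,z)>\eta/L$ for all $\bar y\in X^k$.
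\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:coding}
Suppose $\B^\#$ is a computable presentation of a Banach space $\B$, $\bar e$ is a computable tuple of $\B^\#$, and $\bar e$ has a linear detector that is computable on $\B^\#$. Then $\B$ has a computable presentation $\B^+$ such that every isometric isomorphism of $\B^\#$ onto $\B^+$ computes $\emptyset'$. For a metric detector, the same holds with a computable metric presentation $\B^+$ and all surjective isometries.
\end{theorem}

Subsections \ref{subsec:shapes}--\ref{subsec:large} provide the material for certificates. Subsection \ref{subsec:detectors} constructs detectors.

\section{Classical world}\label{sec:classical}

\subsection{Sizes and shapes}\label{subsec:shapes}

Fix $n$. Let $Q_0$ be the projective space of $\F^n$, with $d([u],[v])=\frac12\min_{|\zeta|=1}|u-\zeta v|$ for unit vectors $u,v$. Let $Q_1=\mathcal P(Q_0)$ and $Q_2=\mathcal P(Q_1)$. All three are computably compact and have diameter at most $1$.

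A nonzero tuple $\bar x\in\F^n$ has \emph{size} $c(\bar x)=|\bar x|$ and \emph{shape} $[\bar x]\in Q_0$. Zero tuples have size $0$. Now let $Y$ be $\F$ or $L^q$, and let $\bar f\in L^p(Y)^n$ be nonzero. Its size is
\[
c(\bar f)=\Big(\int_0^1c(\bar f(s))^p\,ds\Big)^{1/p}.
\]
Its shape $[\bar f]$ is the distribution of $s\mapsto[\bar f(s)]$ under the probability measure $c(\bar f)^{-p}c(\bar f(s))^p\,ds$. So shapes lie in $Q_1$ for $L^p$ and in $Q_2$ for $L^p(L^q)$.

We have $\norm{\bar f}\leq c(\bar f)\leq n^{1/r}\norm{\bar f}$. By dominated convergence, size and shape are continuous on nonzero tuples. Every positive size and every shape occur together, because a probability kernel on a Borel space can be realized by a jointly measurable function of the parameter and a uniform variable \cite[Lemma 3.22]{Kallenberg}. If $\bar f$ has size $c$ and shape $\nu$, then $\norm{a\cdot\bar f}$ is given, in $L^p$ and $L^p(L^q)$ respectively, by
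\begin{equation}\label{eq:M}
\begin{aligned}
M_p(c,\nu;a)&=c\Big(\int|a\cdot u|^p\,d\nu([u])\Big)^{1/p},\\
M_{p,q}(c,\nu;a)&=c\Big(\int M_q(1,\mu;a)^p\,d\nu(\mu)\Big)^{1/p}.
\end{aligned}
\end{equation}
Here $u$ denotes a unit representative.

\begin{lemma}\label{lm:transport}
Let $K\geq1$. Let $\bar f,\bar g$ be nonzero $n$-tuples in $L^p$, or in $L^p(L^q)$ with $p,q\geq 1$, where the exponents are at most $K$. Then
\[
\rho(\bar f,\bar g)^r\leq\big(2c(\bar f)\,d([\bar f],[\bar g])^{1/K^2}\big)^r+|c(\bar f)-c(\bar g)|^r.
\]
\end{lemma}

\begin{proof}
By scaling, it is enough to treat tuples of size one. In $\F$ these satisfy $\rho\leq2d$. We show that if $\rho\leq2d^\theta$ for tuples of size one in $Y$, where $0<\theta\leq1$, then $\rho\leq2d^{\theta/K}$ for tuples of size one in $L^p(Y)$. One or two applications then give the lemma.

By continuity, we may assume that $\bar f$ and $\bar g$ are step functions, each vanishing on some interval. Subdivide their intervals of constancy according to an optimal coupling of $[\bar f]$ and $[\bar g]$. This gives
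\[
\bar f=\sum_k\pi_k^{1/p}|I_k|^{-1/p}\chi_{I_k}\bar x_k,\qquad
\bar g=\sum_k\pi_k^{1/p}|J_k|^{-1/p}\chi_{J_k}\bar y_k.
\]
Here $(I_k)$ and $(J_k)$ are finite families of disjoint intervals, $\bar x_k,\bar y_k\in Y^n$ have size one, $\pi_k>0$, and $\sum_k\pi_k=1$. Moreover, $\sum_k\pi_kd_k=d([\bar f],[\bar g])$, where $d_k=d([\bar x_k],[\bar y_k])$.

Let $U_k$ be surjective linear isometries of $Y$. Map $L^p(I_k;Y)$ onto $L^p(J_k;Y)$ by a normalized affine change of variable followed by $U_k$. Match the two zero sets by a piecewise affine change of variable. The result is a surjective linear isometry $U$ with $\norm{U\bar f-\bar g}^p\leq\sum_k\pi_k\norm{U_k\bar x_k-\bar y_k}^p$. Optimize over the $U_k$, and use $p\leq K$, $d_k\leq1$, and Jensen's inequality:
\[
\rho(\bar f,\bar g)\leq2\Big(\sum_k\pi_kd_k^{\theta K}\Big)^{1/K}\leq2\Big(\sum_k\pi_kd_k^\theta\Big)^{1/K}\leq2\,d([\bar f],[\bar g])^{\theta/K}.\qedhere
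\]
\end{proof}

\subsection{Rigidity results}\label{subsec:rigidity}

We next show that the norm on the span of a block determines its size and shape. In the first lemma the ambient exponent need not be the correct one.

\begin{lemma}\label{lm:rigid}
Let $p,\tilde p\in(0,\infty)$, $p\neq2$, and $n\geq2$. All tuples in $L^{\tilde p}$ that are equivalent to the unit basis of $\ell^p_n$ have the same size and the same shape. If there is such a tuple and $\tilde p\geq2$, then $\tilde p=p$.
\end{lemma}

\begin{proof}
Suppose $\tilde p<2$, and let such a tuple have size $c$ and shape $\nu$. Lift $c^{\tilde p}\nu$ to the measure $\mu$ on the unit sphere of $\F^n$ that is invariant under unimodular scalars. There is a constant $\kappa>0$, depending only on $\tilde p$ and $\F$, such that
\[
\kappa\norm a_p^{\tilde p}=\int\!\!\int_0^\infty\big(1-\cos(t\re(a\cdot u))\big)\,t^{-1-\tilde p}\,dt\,d\mu(u)\qquad(a\in\F^n).
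\]
The right side is a L\'evy--Khintchine exponent with a symmetric L\'evy measure. The uniqueness of that measure determines $\mu$, and hence $c$ and $\nu$. This is the classical uniqueness of the spectral measure of a symmetric stable law \cite{ST}.

Suppose $\tilde p\geq2$, and let $f,g$ be two entries of the tuple. For real $t$,
\[
\norm{f+tg}^{\tilde p}+\norm{f-tg}^{\tilde p}-2=2\big((1+|t|^p)^{\tilde p/p}-1\big).
\]
By dominated convergence, the left side divided by $t^2$ has a finite limit as $t\to0$, and the limit is at least $\tilde p\int|f|^{\tilde p-2}|g|^2$. The right side is asymptotic to $(2\tilde p/p)|t|^p$. Since $p\neq2$, it follows that $p>2$ and that the limit is zero. So $f$ and $g$ are disjoint. Thus the tuple consists of disjoint unit vectors, which determines its size and shape. Also, $2^{1/\tilde p}=\norm{f+g}=2^{1/p}$.
\end{proof}

Disjointness preservation in mixed norm spaces has been studied by Raynaud \cite{Raynaud}, and the case $q>2$ below is a form of Koldobsky's second derivative test \cite{Koldobsky}. We prove exactly what we need.

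\begin{lemma}\label{lm:rigid.mixed}
Let $p,q\geq1$ and $p\neq q$. Suppose $q>2$ or $q<\min\{p,2\}$.
\begin{enumerate}
\item If $u,v,w\in L^p(L^q)$ are equivalent to the unit basis of $\ell^q_3$, then they are pairwise disjoint.
\item Every tuple in $L^p(L^q)$ that is equivalent to a block has the same size and shape as that block.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry it suffices to show that $u$ and $v$ are disjoint. For $x,y\in L^q$ let
\[
\Phi(x,y)=\tfrac12\big(\norm{x+y}^p+\norm{x-y}^p\big)-\norm x^p,
\]
which is nonnegative by convexity. For real $t$, the hypothesis gives
\begin{equation}\label{eq:Phi}
\int_0^1\Phi(u(s),tv(s))\,ds=(1+|t|^q)^{p/q}-1\sim\frac pq|t|^q\qquad(t\to0).
\end{equation}

\emph{Case $q<\min\{p,2\}$.} Let $D(x,y)=\frac12(\norm{x+y}^q+\norm{x-y}^q)-\norm x^q$. The integrand of $D(x,y)$ lies between $0$ and $|y|^q$. So $D(x,y)\leq\norm y^q$, and dominated convergence gives $|t|^{-q}D(x,ty)\to\norm{y\chi_{\{x=0\}}}^q$.

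If $\norm x=1$ and $\norm y\leq1/2$, then Taylor's formula for the power $p/q$ gives $\Phi(x,y)=\frac pqD(x,y)+O(\norm y^2)$. By homogeneity, and a trivial estimate when $\norm y>\norm x/2$, we obtain for all $x,y$
\[
\Phi(x,y)\leq C\norm y^q(\norm x+\norm y)^{p-q}.
\]
We also obtain
\[
\lim_{t\to0}|t|^{-q}\Phi(x,ty)=\frac pq\norm x^{p-q}\norm{y\chi_{\{x=0\}}}^q,
\]
which holds for $x=0$ too, since $p>q$. Put $v'=v\chi_{\{u=0\}}$. Then \eqref{eq:Phi}, dominated convergence, and H\"older's inequality yield
\[
1=\int N(u)^{p-q}N(v')^q\leq\norm{v'}^q.
\]
Since $\norm v=1$, this forces $v'=v$.

\emph{Case $q>2$.} Let $x\neq0$, and regard $h=y/x$ as a random variable under the probability density $|x|^q/\norm x^q$. Differentiating twice gives
\begin{equation}\label{eq:second}
\lim_{t\to0}\frac{2\Phi(x,ty)}{t^2}=p\norm x^p\Big((q-1)\operatorname{Var}(\re h)+E[(\im h)^2]+(p-1)(E[\re h])^2\Big).
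\end{equation}
By \eqref{eq:Phi} and Fatou's lemma, this vanishes for $(x,y)=(u(s),v(s))$ at almost every $s$ with $u(s)\neq0$. If $p>1$, then $h=0$, as required. If $p=1$, then $h$ is a real constant. When $\F=\C$, the same applies to $iv$, so again $h=0$.

It remains to treat $p=1$ and $\F=\R$. Put $x_\theta=u\cos\theta+w\sin\theta$. Then $\int\Phi(x_\theta(s),tv(s))\,ds=O(|t|^q)$ uniformly in $\theta$. By Fatou's lemma, almost every $s$ satisfies
\begin{equation}\label{eq:avg}
\liminf_{t\to0}t^{-2}\int_0^{2\pi}\Phi(x_\theta(s),tv(s))\,d\theta=0.
\end{equation}
Fix such an $s$. Let $S=\supp u(s)\cup\supp w(s)$, and suppose $v'=v(s)\chi_S$ is nonzero. For almost every $\theta$, the support of $x_\theta(s)$ is $S$. By Fatou's lemma again and \eqref{eq:second}, for almost every $\theta$ the vector $v'$ is a multiple of $x_\theta(s)$. Hence $u(s)$ and $w(s)$ are multiples of $v'$. So $x_\theta(s)=\ell(\theta)v'$ for all $\theta$, where $\ell(\theta)=R\cos(\theta-\theta_0)$ with $R>0$. When $|\ell(\theta)|\leq|t|/2$,
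\[
2\Phi(x_\theta(s),tv(s))\geq\big(|\ell(\theta)+t|+|\ell(\theta)-t|-2|\ell(\theta)|\big)\norm{v'}\geq|t|\norm{v'}.
\]
For small $t$, these $\theta$ have measure at least $|t|/R$. This contradicts \eqref{eq:avg}. So $v'=0$.

(2) Write the tuple as $(u_{ij})_{i,j\leq m}$, where $m\geq4$ and
\[
\Big\|\sum_{i,j}a_{ij}u_{ij}\Big\|^p=\sum_i\Big(\sum_j|a_{ij}|^q\Big)^{p/q}.
\]
By (1), the entries of each row are disjoint. Let $i\neq i'$, and let $j,j'$ be arbitrary. Choose a permutation $\pi$ with $\pi(j)\neq j'$. For any choice of signs, the vectors $2^{-1/p}(u_{ik}\pm u_{i'\pi(k)})$, $k\leq m$, are equivalent to the unit basis of $\ell^q_m$, and so they are disjoint. Varying the signs at $k=j$ and $k=\pi^{-1}(j')$ shows that $u_{ij}$ and $u_{i'j'}$ are disjoint.

Let $W_{ij}=N(u_{ij})^q$ and $\alpha=p/q\neq1$, so that $\int W_{ij}^\alpha=1$. For $j\neq j'$, disjointness gives $\int((W_{ij}+W_{ij'})/2)^\alpha=1$. By strict convexity or concavity, $W_{ij}$ does not depend on $j$; call it $W_i$. For $i\neq i'$ we have $\int(W_i+W_{i'})^\alpha=\int(W_i^\alpha+W_{i'}^\alpha)$, and so $W_iW_{i'}=0$.

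Therefore, wherever $W_i(s)>0$, the tuple $\bar u(s)$ has size $(mW_i(s))^{1/q}$, and its shape is the uniform measure on the $m$ coordinate axes of row $i$. This determines the size and shape of $\bar u$.
\end{proof}

\subsection{Large exponents}\label{subsec:large}

When $p$ is large, $L^p$ norms are close to maxima. We use this to describe the orbit of a tuple by a finite net in the dual ball of its span. Let $Z=\F\cap\{\pm1,\pm i\}$.

\begin{definition}
Let $\epsilon\in(0,1/4)$ be rational. A \emph{pattern of accuracy $\epsilon$} consists of:
\begin{itemize}
\item a rational $t\in(0,1/4)$;
\item a finite set $A$ of rational vectors of $\F^n$ that contains a positive multiple of each unit basis vector;
\item rational vectors $u_1,\dots,u_m\in\F^n$ with $\norm{u_k}_\infty\leq1$, such that every point of $A^\circ=\{u:|a\cdot u|\leq1\text{ for all }a\in A\}$ is at $\ell^\infty$-distance less than $\epsilon$ from some $u_k$.
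\end{itemize}
A tuple $\bar x\in(L^p)^n$ \emph{fits} the pattern if $\norm{a\cdot\bar x}<1$ for all $a\in A$, and there are $z_1,\dots,z_m\in L^p$ such that $|\norm{z_k}-1|<\epsilon$ and
\[
\norm{z_k+t\zeta x_j}<\norm{z_k}\big(1+t(\re(\zeta u_{kj})+\epsilon)\big)\qquad(k\leq m,\ j\leq n,\ \zeta\in Z).
\]
\end{definition}

Fitting a pattern is an open condition, and it is preserved by linear isometries.

\begin{proposition}\label{prop:large}\
\begin{enumerate}
\item If $p\geq1$, then every block of $L^p$ fits patterns of arbitrarily small accuracy.
\item From a pattern of accuracy $\epsilon$ one can compute an integer $K\geq1$, its \emph{threshold}, with the following property. If $p\geq K$ and $\bar x,\bar y\in(L^p)^n$ both fit the pattern, then $\rho(\bar x,\bar y)\leq26\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\bar e$ be a block of length $n$, and let $D$ be the unit ball of the dual of $\ell^p_n$. Choose $A$ in the open unit ball of $\ell^p_n$ so densely that $A^\circ\subseteq(1+\epsilon/2)D$. Choose the $u_k$ in the interior of $D$ so that they form an $\epsilon/3$-net of $D$.

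Fix $u=u_k$. There are $c_j>0$ with $\sum_jc_j^p=1$ and $c_j^{p-1}\geq|u_j|$. Since Lebesgue measure is non-atomic, there are unimodular functions $\omega_j$ with $c_j^{p-1}\int\overline{\omega_j}|e_j|^p=u_j$. Let $z_k=\sum_jc_j\omega_je_j$. Then $\norm{z_k}=1$ and
\[
\norm{z_k+t\zeta e_j}=1+t\re(\zeta u_j)+o(t).
\]
So any sufficiently small $t$ will do.

(2) Let $\theta=(1+t(1+\epsilon))/(1+t(1+2\epsilon))$, so that $\theta<1$. Compute $K$ such that
\[
4n\theta^K\leq\tfrac12,\quad m^{1/K}\leq2,\quad(1-\epsilon)(2m)^{-1/K}\geq1-2\epsilon,\quad(1+\epsilon)(1+\#A)^{1/K}\leq1+2\epsilon.
\]
Let $p\geq K$, and let $\bar x$ fit the pattern. Let $P_k$ be the probability measure with density $|z_k|^p/\norm{z_k}^p$. By Chebyshev's inequality, for each $j$ and $\zeta$, the set where
\[
|1+t\zeta x_j/z_k|>1+t(\re(\zeta u_{kj})+2\epsilon)
\]
has $P_k$-measure at most $\theta^p$. So on a set $S_k$ with $P_k(S_k)\geq1/2$ we have $\re(\zeta(x_j/z_k-u_{kj}))\leq2\epsilon$ for all $j,\zeta$. On this set $|x_j-u_{kj}z_k|\leq3\epsilon|z_k|$. By Lyapunov's theorem, we may shrink the $S_k$ so that they are pairwise disjoint and $P_k(S_k)\geq1/(2m)$.

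Let $h=\max_{a\in A}|a\cdot\bar x|$, so that $\norm h^p\leq\#A$. Where $h=0$ we have $\bar x=0$, and elsewhere $\bar x/h\in A^\circ$. So the complement of $\bigcup_kS_k$ splits into sets $R_k$ on which $|x_j-u_{kj}h|\leq\epsilon h$ for all $j$.

The functions $g_k=z_k\chi_{S_k}+h\chi_{R_k}$ are disjoint, and $|\norm{g_k}-1|\leq2\epsilon$ by the choice of $K$. Pointwise, $|x_j-\sum_ku_{kj}g_k|\leq3\epsilon\sum_k|g_k|$. Hence, with $\hat g_k=g_k/\norm{g_k}$,
\[
\Big\|x_j-\sum_ku_{kj}\hat g_k\Big\|\leq3\epsilon(1+2\epsilon)m^{1/p}+2\epsilon m^{1/p}\leq13\epsilon.
\]
The same holds for $\bar y$, with another $m$-tuple of disjoint unit vectors. These two $m$-tuples have the same size and shape, so their $\rho$-distance is zero by Lemma \ref{lm:transport}.
\end{proof}

\subsection{Detectors}\label{subsec:detectors}

We first show how to apply an embedding on only a small fraction of the measure space.

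\begin{lemma}\label{lm:mix}
Let $p\geq1$, and let $S$ be an isometry of $L^p(Y)$ into itself with $S0=0$. For $\eta\in(0,1)$ and finite $X\subseteq L^p(Y)$, there is an isometry $T$ of $L^p(Y)$ into itself, linear if $S$ is, with the following properties.
\begin{enumerate}
\item $\norm{Tx-x}\leq3\eta^{1/p}\norm x$ for all $x\in X$.
\item There are a set $A\subseteq[0,1]$ and a bijection $\alpha:A\to[0,1]$, modulo null sets, such that $\alpha$ multiplies measure by $1/\eta$ and $Tx=(Sx)\circ\alpha$ on $A$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $m$ equal intervals, and let $A$ consist of the initial $\eta$-fraction of each. Let $\alpha$ and $\beta$ stretch the parts of $A$ and of its complement, respectively, affinely onto the intervals containing them. Put $Tx=(Sx)\circ\alpha$ on $A$, and $Tx=x\circ\beta$ off $A$. Then
\[
\norm{Tx-Ty}^p=\eta\norm{Sx-Sy}^p+(1-\eta)\norm{x-y}^p=\norm{x-y}^p.
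\]
We have $\norm{(Tx)\chi_A}^p=\eta\norm x^p$. As $m\to\infty$, $\norm{x\chi_A}^p\to\eta\norm x^p$ and $\norm{(Tx-x)(1-\chi_A)}\to0$, as one sees by approximating $x$ by continuous functions. So any large $m$ works.
\end{proof}

\begin{proposition}\label{prop:linear.detector}
Let $\B=L^p(Y)$, where either
\begin{enumerate}
\item[(I)] $Y$ is a separable Hilbert space of dimension at least two, $p>1$, and $p\neq2$; or
\item[(II)] $Y=L^q$ and $1\leq p<q\leq2$.
\end{enumerate}
Let $\bar e=(e_1,e_2)$ satisfy $\norm{e_1}=1$ and $N(e_1)\leq N(a\cdot\bar e)\leq\sqrt2N(e_1)$ whenever $|a|=1$. Then $\bar e$ has a linear detector. It is computable on every computable presentation in which $\bar e$ is computable, provided in case \textup{(II)} that $p$ is computable.
\end{proposition}

\begin{proof}
In case (I), put
\[
\Psi(x,w)=\norm{x+w}^2+\norm{x-w}^2-2\norm x^2,\qquad h(\alpha,\beta)=\beta^2(\alpha+\beta)^{p-2},
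\]
with $h(0,0)=0$. Note that this $\Psi$ does not involve $p$. In case (II), put
\[
\Psi(x,w)=2\norm x^p+2\norm w^p-\norm{x+w}^p-\norm{x-w}^p,\qquad h(\alpha,\beta)=\min\{\alpha,\beta\}^p.
\]
Write $\asymp$ for comparability with constants depending only on the exponents. We claim that
\begin{equation}\label{eq:Psi}
\Psi(x,w)\asymp\int h(N(x),N(w))\qquad\text{if }\tfrac12\leq\norm x\leq2\text{ and }\norm w\leq\tfrac14.
\end{equation}

In case (I), let $\gamma=\norm x$ and $\gamma_\pm=\norm{x\pm w}$, so that $\gamma_++\gamma_-\geq2\gamma$. For both $k=2$ and $k=p$, Taylor's formula gives
\[
\gamma_+^k+\gamma_-^k-2\gamma^k\asymp(\gamma_++\gamma_--2\gamma)+(\gamma_+-\gamma)^2+(\gamma_--\gamma)^2.
\]
So we may replace the squares in $\Psi$ by $p$-th powers and work pointwise. For $y,z$ in a Hilbert space,
\[
\norm{y+z}^p+\norm{y-z}^p-2\norm y^p\asymp h(\norm y,\norm z).
\]
Indeed, this is a homogeneous statement in two real dimensions, and $\norm\cdot^p$ is strictly convex with a positive definite Hessian away from $0$.

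In case (II), we work pointwise at once. By symmetry and homogeneity, consider $y,z\in L^q$ with $\norm y=1\geq\norm z=t$. Convexity and Clarkson's inequality give
\[
2\leq\norm{y+z}^p+\norm{y-z}^p\leq2(1+t^q)^{p/q}\leq2+2(p/q)t^p.
\]
So the integrand of $\Psi$ lies between $2(1-p/q)t^p$ and $2t^p$. This proves \eqref{eq:Psi}.

By \eqref{eq:Psi} and the hypothesis on $\bar e$, there is a positive integer $C$ such that
\[
F(\bar y,w)=\max_{|a|=1}\Psi(a\cdot\bar y,w)-C\min_{|a|=1}\Psi(a\cdot\bar y,w)
\]
satisfies $F(\bar e,w)\leq0$ whenever $\norm w\leq1/4$. Let
\[
J(\bar y)=\max_{|a|=1}\big|\norm{a\cdot\bar y}-\norm{a\cdot\bar e}\big|,\qquad
G(\bar y,w)=\max\big\{J(\bar y),\ \min\{F(\bar y,w),\tfrac14-\norm w\}\big\}.
\]
Then $G$ is invariant under linear embeddings, and it is computable as stated. Condition (D1) holds because $F$ and $J$ are Lipschitz on bounded sets.

We turn to (D2). Since $Y$ embeds into $L^p$, the space $\B$ embeds into $L^p([0,1]^2;\F)\cong L^p$. So there is a linear embedding $S$ of $\B$ into itself such that all functions in its range take values in one fixed line of $Y$. Let $T$ and $A$ come from Lemma \ref{lm:mix}. Let $\bar y\in X^2$ and $\bar f=T\bar y$. If $J(\bar y)>1/4$, then $G(\bar f,w)>1/4$ for all $w$. So assume $J(\bar y)\leq1/4$, in which case $3/4\leq\norm{a\cdot\bar f}\leq2$ for all unit $a$.

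Let $t\in(0,1/16)$ be a constant, to be chosen below. There is a finite set of unit vectors $a'$ such that each $z\in\F^2$ satisfies $|a'\cdot z|\leq t^2\norm z_\infty$ for one of them. On $A$, the pair $\bar f$ is scalar-valued up to a fixed unit vector, and $\norm{f_1\chi_A}^p\geq\eta(3/4)^p$. By the pigeonhole principle, there are a unit basis vector $a$, a unit vector $a'$, and $A'\subseteq A$ such that
\[
N(a'\cdot\bar f)\leq t^2N(a\cdot\bar f)\text{ on }A',\qquad m:=\norm{(a\cdot\bar f)\chi_{A'}}^p\geq\kappa\eta,
\]
where $\kappa>0$ depends only on $t$ and $p$. Let $w=t(a\cdot\bar f)\chi_{A'}$, so that $\norm w\leq1/8$. By \eqref{eq:Psi},
\[
\Psi(a\cdot\bar f,w)\asymp h(1,t)m,\qquad\Psi(a'\cdot\bar f,w)\asymp\int_{A'}h(\alpha(s),t)\,N(a\cdot\bar f)(s)^p\,ds,
\]
where $0\leq\alpha(s)\leq t^2$.

As $t\to0$, the ratio $h(\alpha,t)/h(1,t)$ tends to $\infty$ in case (I) with $p<2$, and to $0$ in the other cases, uniformly for $\alpha\in[0,t^2]$. So we can fix $t$, independently of $\eta$, $X$, and $\bar y$, such that one of the two displayed values of $\Psi$ is at least $2C$ times the other. Then $F(\bar f,w)\geq\frac12\Psi(a\cdot\bar f,w)$, which is at least a positive constant times $\eta$. This gives (D2) for large $L$.
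\end{proof}

\begin{proposition}\label{prop:metric.detector}
Over either field, the triple of constant functions $(0,\frac12,1)$ in $L^1$ has the metric detector
\[
G(x,m,y;z)=\max\Big\{\norm{z-m}-\tfrac12\big(\norm{z-x}+\norm{z-y}\big),\ 1-\norm{x-y}\Big\}.
\]
\end{proposition}

\begin{proof}
The function $G$ depends only on distances, and it is $2$-Lipschitz in $(x,m,y)$. At the given triple it is at most $0$, by convexity of the norm. This gives (D1).

Send a real function $f$ to the indicator of the region between its graph and the horizontal axis. This is an isometry of real $L^1$ into $L^1([0,1]\times\R)$. When $\F=\C$, first apply the isometry that sends $f$ to $\frac\pi2\re(e^{2\pi i\omega}f(s))$ in real $L^1([0,1]^2)\cong L^1([0,1];\R)$. Finally, identify $L^1([0,1]\times\R)$ with $L^1[0,1]$ by a change of variable and of density. We obtain an isometry $S$ of $L^1$ into itself with $S0=0$, and a function $\gamma>0$, such that $(Sf)(s)\in\{0,\gamma(s)\}$ almost everywhere for each $f$.

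Let $T$ and $A$ come from Lemma \ref{lm:mix}. Given $x,m,y$, let $z(s)$ be whichever of $Tx(s)$ and $Ty(s)$ is farther from $Tm(s)$. Then $\norm{z-Tx}+\norm{z-Ty}=\norm{x-y}$, and $|z-Tm|\geq\frac12|Tx-Ty|$ everywhere. On $A$ only two values are available at each point, so there $|z-Tm|\geq|Tx-Ty|$. Hence
\[
G(Tx,Tm,Ty;z)\geq\max\{\eta\norm{x-y}/2,\ 1-\norm{x-y}\}\geq\eta/4.
\]
So (D2) holds with $L=5$.
\end{proof}

\section{Computable world}\label{sec:computable}

We begin with the two criteria of Section \ref{sec:overview}.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\mathcal C$ be the given set. We first show that the relation $\rho(\bar x,\bar y)<\epsilon$ can be enumerated for rational tuples. We claim it holds exactly when there are $(\bar u,\bar v,\delta)\in\mathcal C$ and a rational matrix $A$ such that
\[
\norm{\bar x-A\bar u}^r+\delta^r\max_i\sum_j|A_{ij}|^r+\norm{A\bar v-\bar y}^r<\epsilon^r.
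\]
This condition suffices, by soundness. Conversely, suppose $\norm{U\bar x-\bar y}<\epsilon$. Choose a block $\bar e$ and a matrix $A$ with $A\bar e$ very close to $\bar x$. Then choose $\delta$ very small, and $\bar u,\bar v$ very close to $\bar e,U\bar e$. Completeness gives $(\bar u,\bar v,\delta)\in\mathcal C$, and the inequality holds.

Let $(a_s)$ and $(b_s)$ list the rational vectors of $\B^\#$ and $\B^+$, each infinitely often. Starting from empty tuples, we construct rational tuples $\bar x^s,\bar y^s$ of length $2s$ with $\rho(\bar x^s,\bar y^s)<2^{-s}$. At stage $s$ we search for $\bar x^{s+1},\bar y^{s+1}$ such that:
\begin{itemize}
\item $\rho(\bar x^{s+1},\bar y^{s+1})<2^{-s-1}$;
\item the first $2s$ entries of each are at distance less than $2^{-s}$ from their previous values;
\item $x^{s+1}_{2s+1}=a_s$ and $y^{s+1}_{2s+2}=b_s$.
\end{itemize}
The search succeeds. For if $\norm{U\bar x^s-\bar y^s}<2^{-s}$, then close rational approximations to $(\bar x^s,a_s,U^{-1}b_s)$ and $(U\bar x^s,Ua_s,b_s)$ will do.

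The limits $x_i=\lim_sx_i^s$ and $y_i=\lim_sy_i^s$ are uniformly computable from the data, and both sequences are dense. Their initial segments are at $\rho$-distance zero, and hence are equivalent. So $x_i\mapsto y_i$ extends to an isometric isomorphism. To approximate its value at $v$, search for an $x_i$ close to $v$ and approximate $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coding}]
Call a formal expression \emph{basic} if it is the norm of a rational linear combination of variables (in the linear case) or the distance between two variables (in the metric case). Fix an effective list of the basic expressions. Let $n_0,n_1,\dots$ be a computable one-to-one enumeration of $\emptyset'$, and let $\eta_n=2^{-L(n+1)}$. Let $(a_s)$ list the rational vectors of $\B^\#$, each infinitely often.

We construct tuples $\bar x^s$ of rational vectors, with strictly increasing lengths $l_s$, starting from the empty tuple. Given $\bar x^s$, search for $\bar x^{s+1}$ with the following properties.
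\begin{enumerate}
\item $\norm{x_i^{s+1}-x_i^s}<L2^{-n_s}(1+\norm{x_i^s})$ for $i\leq l_s$.
\item Each of the first $s$ basic expressions that involves only the first $l_s$ variables changes in value by less than $2^{-s}$.
\item For every $k$-tuple $I$ of indices at most $l_s$, there is an index $j$ with $G(x_I^{s+1},x_j^{s+1})>\eta_{n_s}/L$. The inequalities of this kind chosen at earlier stages also hold for $\bar x^{s+1}$.
\item The last entry of $\bar x^{s+1}$ is $a_s$.
\end{enumerate}
These conditions are c.e. To see that they can be met, apply (D2) with $\eta=\eta_{n_s}$ to the entries of $\bar x^s$. The resulting embedding preserves all basic expressions and all values of $G$. Append witnesses for (3) to the image tuple, approximate by rational vectors, and append $a_s$.

Since $\sum_s2^{-n_s}<\infty$, condition (1) shows that each $x_i=\lim_sx_i^s$ exists. It also shows that the entry introduced as $a_s$ moves in total by at most a constant times $(1+\norm{a_s})\sum_{t>s}2^{-n_t}$. These tails tend to zero, so $(x_i)$ is dense in $\B$. By (2), the values of the basic expressions at $(x_i)$ are uniformly computable. So $(x_i)$ is a computable presentation $\B^+$ of the required kind.

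Suppose an oracle computes a surjective embedding $\Phi$ of $\B^\#$ onto $\B^+$. Given $n$, it can find $I$ with $\norm{x_I-\Phi\bar e}<\eta_n/L^2$. By (D1) and the invariance of $G$, we have $G(x_I,z)<\eta_n/L$ for all $z$. If $n=n_s$ for some $s$ with $l_s\geq\max I$, then (3) gives $j$ with $G(x_I,x_j)\geq\eta_n/L$, a contradiction. So $n\in\emptyset'$ if and only if $n=n_s$ for one of the finitely many $s$ with $l_s<\max I$.
\end{proof}

We now turn the rigidity lemmas into certificates.

\begin{lemma}\label{lm:test}\
\begin{enumerate}
\item From $r$, an integer $K\geq1$, and names of two presentations of $L^p$ with $p\geq r$ and $p\neq2$, one can uniformly enumerate a complete set $\mathcal C_K$ of certificates that is sound if $p\leq K$.
\item If $p,q$ are computable and satisfy the hypotheses of Lemma \ref{lm:rigid.mixed}, then from names of two presentations of $L^p(L^q)$ one can enumerate a sound and complete set of certificates.
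\end{enumerate}
\end{lemma}

\begin{proof}
In (1), let $E=[r,K]$ and $Q=Q_1$. In (2), let $E=\{(p,q)\}$ and $Q=Q_2$, and fix an integer $K\geq p,q$.

Consider nonzero $n$-tuples $\bar x,\bar y$ with $\norm{\bar x},\norm{\bar y}<2$. Their sizes are at most $C=2n^{1/r}$. Given $\epsilon$, compute a rational $\eta>0$ with $(2C\eta^{1/K^2})^r+\eta^r<\epsilon^r$. Let $(a_k)$ list the rational vectors of $\F^n$. On the computably compact space $E\times([0,C]\times Q)^2$, use \eqref{eq:M} to define
\begin{align*}
H(\pi,c,\nu,c',\nu')={}&\sum_k2^{-k}\min\big\{1,\ \big|M_\pi(c,\nu;a_k)-\norm{a_k\cdot\bar x}\big|\big\}\\
&+\sum_k2^{-k}\min\big\{1,\ \big|M_\pi(c',\nu';a_k)-\norm{a_k\cdot\bar y}\big|\big\}\\
&+\max\{0,\ \eta-|c-c'|-d(\nu,\nu')\}.
\end{align*}
The minimum of $H$ depends continuously on $(\bar x,\bar y)$, and for rational tuples it is computable from the names. Enumerate $(\bar x,\bar y,\epsilon)$ when this minimum is seen to be positive.

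Suppose the true exponent, or pair of exponents, lies in $E$, and $(\bar x,\bar y,\epsilon)$ is enumerated. At the true exponents, sizes, and shapes, both sums vanish. So the last term is positive, that is, $|c-c'|+d(\nu,\nu')<\eta$. Lemma \ref{lm:transport} then gives $\rho(\bar x,\bar y)<\epsilon$. This proves soundness.

For completeness, take $\bar x=\bar e$ and $\bar y=U\bar e$, where $\bar e$ is a block. Wherever both sums vanish, $(c,\nu)$ and $(c',\nu')$ are the sizes and shapes of two tuples equivalent to $\bar e$ in the space with exponent $\pi$. By Lemma \ref{lm:rigid} or Lemma \ref{lm:rigid.mixed}, they are equal, and so the last term equals $\eta$. Thus $H$ has no zero. Its minimum is therefore positive, and it remains positive for nearby tuples. This argument does not require the true exponent to lie in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the space is $L^p$. For $p=2$, part (1) is the Gram--Schmidt argument of \cite{PER}, which relativizes. For other $p$, it follows from part (2).

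(2) Enumerate $(\bar x,\bar y,\epsilon)$ if, for some integer $K\geq1$, it belongs to $\mathcal C_K$ and one of the following holds.
\begin{itemize}
\item[(a)] The triangle inequality fails for two rational vectors of $\B^\#$.
\item[(b)] The tuples $\bar x$ and $\bar y$ fit a common pattern of accuracy less than $\epsilon/26$ and threshold at most $K$.
\end{itemize}
The set of patterns is c.e., because $A^\circ$ is bounded and effectively closed. The witnesses $z_k$ may be taken rational. So this set of certificates can be enumerated uniformly from the names.

The set is sound. If $p\leq K$, this follows from Lemma \ref{lm:test}. If $p>K$, then (a) fails, so (b) holds and Proposition \ref{prop:large}(2) applies.

The set is also complete. If $p<1$, then (a) holds, and we take $K=1$. If $p\geq1$, then by Proposition \ref{prop:large}(1) a given block $\bar e$ fits a pattern of accuracy less than $\epsilon/26$. So does $U\bar e$, and so do all tuples near these two. Take $K$ to be the threshold of the pattern, and use the completeness of $\mathcal C_K$. Theorem \ref{thm:criterion} now gives (2).

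(3) Suppose there is such a machine. Take a presentation of $L^2$ by step functions whose first two distinguished vectors $a_1,a_2$ are disjoint unit vectors. Run the machine on two copies of a name of it, and let $T$ be the resulting isometry. After reading finitely much of each name, the machine outputs rational vectors $b_1,b_2$ within $1/8$ of $Ta_1,Ta_2$. Choose $m\geq2$ so that only the first $m$ distinguished vectors occur in this computation. Let $V$ be a surjective linear isometry of $L^2$ that sends $Ta_1,Ta_2$ to an orthonormal pair $g_1,g_2$ of $\pm1$-valued step functions.

For $p=p_k$, define two presentations of $L^p$. The first retains the first $m$ distinguished vectors. The second replaces them by step functions very close in $L^2$ to their images under $V$. Continue both to linearly dense sequences.

Norms of step functions are continuous in the exponent. So, for large $k$, all the strict inequalities that the machine has read remain true, and the new interpretation of $b_j$ is within $1/4$ of $g_j$ in $L^p$. Extend the portions already read to names of these presentations. The machine produces the same outputs. Hence some linear isometry of $L^p$ sends $a_j$ to a vector $f_j$ with $\norm{f_j-g_j}\leq3/8$.

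Since $p\neq2$, the vectors $f_1,f_2$ are disjoint. Therefore $1\leq|f_1-g_1|+|f_2-g_2|$ almost everywhere. Taking norms gives $1\leq3/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
If $p=q$, apply Theorem \ref{thm:main} to the unit square. If $p\neq q$, and $q>2$ or $q<\min\{p,2\}$, apply Lemma \ref{lm:test}(2) and Theorem \ref{thm:criterion}.

In the remaining cases, either $p<q\leq2$ or $q=2<p$. In the standard presentation, let $e_1,e_2$ be the constant functions whose values are the normalized indicators of the two halves of $[0,1]$. These are computable, and $N(a\cdot\bar e)=\norm a_q\in[1,\sqrt2]$ when $|a|=1$. Apply Proposition \ref{prop:linear.detector} and Theorem \ref{thm:coding}.
\end{proof}

\section{Computable metric presentations}\label{sec:metric}

Melnikov and Ng showed that addition need not be computable in a computable metric presentation of $C[0,1]$ \cite{MN}. Uniform convexity rules this out, by a routine effective form of the Mazur--Ulam argument; compare \cite{Mel} for Hilbert spaces.

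\begin{lemma}\label{lm:midpoint}
Let $1<p<\infty$, and let $(z_i)$ be a computable metric presentation of $L^p([0,1];\F)$. Then $(z_i-z_0)$ is a computable presentation of the underlying real Banach space, and translation by $z_0$ is a computable isometry between the two.
\end{lemma}

\begin{proof}
After translating, assume $z_0=0$. Fix an integer $k\geq\max\{p,p/(p-1)\}$. Clarkson's inequalities give
\[
\norm{z-\frac{x+y}2}^k\leq\max\{\norm{z-x},\norm{z-y}\}^k-2^{-k}\norm{x-y}^k.
\]
The right side involves only distances, and it vanishes at the midpoint. So we can compute midpoints by searching the special points.

To approximate $2m-x$, search for a special point $y$ such that the midpoint of $x$ and $y$ is close to $m$. With the point $0$, these two operations yield addition, negation, and multiplication by dyadic rationals. Multiplication by arbitrary rationals follows by approximation.
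\end{proof}

\begin{lemma}\label{lm:complexify}
Let $1<p<\infty$. If $L^p([0,1];\C)$ has a computable metric presentation, then it has a computable presentation as a complex Banach space.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:midpoint}, the underlying real space has a computable presentation. We argue that $p$ obeys the restrictions known for Lebesgue spaces \cite{BMM,McExp}. The case $p=2$ is clear.

Suppose $p<2$, and let $s\in(1,2)$ be rational. Then $p<s$ if and only if some rational vectors satisfy
\[
\norm{x+y}^s+\norm{x-y}^s>2\norm x^s+2\norm y^s.
\]
Indeed, if $p<s$, then vectors near a disjoint pair of unit vectors do so. If $s\leq p$, then Clarkson's inequality and the comparison of power means rule it out. So $p$ is right-c.e., and Theorem \ref{thm:prior}(1) applies.

Suppose $p>2$, and fix an integer $K>p$. We use real shapes with $n=2$. Let $P$ be the set of $\tilde p\in[2,K]$ with the following property: for each pair $\bar x$ of rational vectors with $\norm{\bar x}<2$, there is $(c,\nu)\in[0,4]\times Q_1$ such that $M_{\tilde p}(c,\nu;a)=\norm{a\cdot\bar x}$ for all $a\in\Q^2$. By computable compactness, $P$ is effectively closed.

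We have $p\in P$, because $L^p([0,1];\C)$ embeds into real $L^p$. Let $\tilde p\in P$, and let $\bar x$ tend to a disjoint pair of unit vectors. Compactness yields a pair in real $L^{\tilde p}$ equivalent to the unit basis of $\ell^p_2$. So $\tilde p=p$ by Lemma \ref{lm:rigid}. Thus $P=\{p\}$. Hence $p$ is computable, and the standard presentation is computable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Suppose $p=2$, or $\F=\R$ and $p>1$. The underlying real Banach space is then isometrically isomorphic to real $L^p$. So Lemma \ref{lm:midpoint} and Theorem \ref{thm:main} give computable categoricity.

If $p=1$, apply Proposition \ref{prop:metric.detector} and the metric version of Theorem \ref{thm:coding} to the standard presentation.

Finally, suppose $\F=\C$, $p>1$, and $p\neq2$. By Lemma \ref{lm:complexify}, there is a computable complex presentation. Let $u$ be a computable unit vector of it, and let $\bar e=(u,iu)$. Regard the space as the real Banach space $L^p(Y)$, where $Y$ is the Euclidean plane. Then $N(a\cdot\bar e)=|u|$ for all real unit vectors $a$.

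Case (I) of Proposition \ref{prop:linear.detector} does not require $p$ to be computable. With Theorem \ref{thm:coding}, it gives two computable real presentations such that every real isometric isomorphism between them computes $\emptyset'$. Regard these as metric presentations, and let $\Phi$ be a surjective isometry between them. By the Mazur--Ulam theorem, $\Phi-\Phi(0)$ is real linear, and it is computable from $\Phi$. So $\Phi$ computes $\emptyset'$.
\end{proof}

For real $L^1$, the lower bound $\emptyset'$ is exact. Convexity of the norm and the choice of $z$ in the proof of Proposition \ref{prop:metric.detector} show that, in this space,
\[
\sup_z\Big(\norm{z-m}-\tfrac12\big(\norm{z-x}+\norm{z-y}\big)\Big)=\norm{m-\frac{x+y}2}.
\]
So $\emptyset'$ computes midpoints in every computable metric presentation. By the last paragraph of the proof of Lemma \ref{lm:midpoint} and Theorem \ref{thm:main}, it then computes a surjective isometry between any two such presentations.

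\section{Conclusion}\label{sec:conclusion}

For the spaces $L^p[0,1]$, computable categoricity needs no hypothesis on the exponent. In the Banach range, one algorithm handles every exponent except $2$, and the vector operations can be omitted from the presentations exactly in the cases listed in Theorem \ref{thm:metric}.

Two questions remain. First, Theorem \ref{thm:mixed} assumes that $p$ and $q$ are computable. Theorem \ref{thm:main} removes this assumption on the diagonal, but we have not removed it elsewhere. Our method would need a version of Lemma \ref{lm:rigid.mixed} in which the ambient exponents may be incorrect, as in Lemma \ref{lm:rigid}. Second, in the non-categorical cases we have shown that $\emptyset'$ is necessary, but we have shown it to be sufficient only for the real metric space $L^1$. Is it sufficient in all of them?

\end{document}
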